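\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\newcommand{\rd}{\,\mathrm{d}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\Leb{\mathcal L}
\def\e{\mathbf e}

\begin{document}

\title[Host's theorem for hyperbolic toral endomorphisms]{Host's equidistribution theorem for hyperbolic toral endomorphisms}
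\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A44; Secondary 11K06, 28A80, 37A35}
\keywords{Host's theorem, toral endomorphism, equidistribution, entropy, Bedford--McMullen carpet}

\begin{abstract}
Let $A$ and $B$ be diagonalizable endomorphisms of $\T^d$, where $A$ is hyperbolic and no quotient of two distinct eigenvalues of $A$ is a root of unity. Let $\mu$ be an ergodic $A$-invariant measure with positive entropy on every quotient torus. We prove that if the eigenvalues of $A$ are multiplicatively independent of those of $B$, then $(A^kx,B^kx)$ equidistributes for the product of $\mu$ and Lebesgue measure, for $\mu$-almost every $x$. No coprimality is assumed, and the matrices need not commute. For commuting pairs with $A$ totally irreducible, we obtain a necessary and sufficient condition. A version for affine images shows that a self-affine measure on a Bedford--McMullen carpet gives no mass to any affine copy of an incommensurable carpet, which answers a question of Algom.
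\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and main results}

Let $A$ and $B$ be endomorphisms of the torus $\T^d=\R^d/\Z^d$, and let $\mu$ be an ergodic $A$-invariant probability measure of positive entropy. When is the $B$-orbit of a $\mu$-typical point uniformly distributed? This is the pointwise form of the measure rigidity problem: if almost every $B$-orbit is uniformly distributed and $\mu$ is also $B$-invariant, then $\mu$ is Lebesgue measure.

Call $\lambda,\rho\in\C\setminus\{0\}$ \emph{multiplicatively independent} if $\lambda^p=\rho^q$ with $p,q\in\Z$ forces $p=q=0$. On the circle, $A$ and $B$ are multiplications by integers $a,b\geq2$. Host~\cite{Hos95} proved uniform distribution when $a$ and $b$ are coprime, and Lindenstrauss~\cite{Lin01} did so when $a$ divides no power of $b$. Hochman and Shmerkin~\cite{HS15} reached the optimal hypothesis, which is that $a$ and $b$ are multiplicatively independent. Hochman~\cite{Hoc22} later gave a short Fourier-analytic proof. Algom~\cite{Alg20b} showed that, if in addition $b>a$, then the pair $(a^kx,b^kx)$ equidistributes for the product of $\mu$ and Lebesgue measure.

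Less is known in higher dimensions. Meiri and Peres~\cite{MP99} treated diagonal matrices whose corresponding entries are coprime. Host~\cite{Hos00} treated non-diagonal matrices under hypotheses that include the coprimality of the determinants. Algom~\cite{Alg21} assumed only independence, for $d=2$, scalar $A$ and diagonal $B$, under a condition on the projections of $\mu$. Hochman mentions in~\cite{Hoc22} that his method comes from work of his on toral automorphisms. We have not seen that work, and our results on automorphisms may overlap with it. The problem we address is the following.

\begin{question}\label{q:host}
Does Host's theorem hold on $\T^d$ when coprimality is replaced by multiplicative independence of the eigenvalues?
\end{question}

If $A$ is reducible, the entropy of $\mu$ may come from some coordinates only. The entropy hypothesis must therefore be imposed on quotients.

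\begin{definition}\label{def:admissible}
A matrix $A\in\mathrm{GL}_d(\Q)$ is \emph{admissible} if it is diagonalizable over $\C$, has no eigenvalue of modulus one, and no quotient of two distinct eigenvalues is a root of unity. Suppose also that $A$ has integer entries. An ergodic $A$-invariant probability measure $\mu$ on $\T^d$ is \emph{non-degenerate} if $Q\mu$ has positive entropy under $A'$ whenever $Q$ is an integer $r\times d$ matrix of rank $r\geq1$ and $A'$ is an integer matrix with $QA=A'Q$.
\end{definition}

Every non-singular diagonalizable hyperbolic matrix has an admissible power. A non-singular $A$ is \emph{totally irreducible} if all its positive powers have irreducible characteristic polynomials over $\Q$. A hyperbolic matrix of this kind is admissible, and non-degeneracy then just means positive entropy; see Lemma~\ref{lem:examples}.

Our first result answers Question~\ref{q:host} for admissible $A$ and diagonalizable $B$. It also gives the joint distribution of the two orbits.

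\begin{theorem}\label{thm:host}
Let $A$ be an admissible integer $d\times d$ matrix and let $\mu$ be a non-degenerate ergodic $A$-invariant measure. Let $B$ be a non-singular diagonalizable integer $d\times d$ matrix. Suppose that each eigenvalue of $A$ is multiplicatively independent of each eigenvalue of $B$. Then, for $\mu$-almost every $x$, the sequence $(A^kx,B^kx)_{k\geq0}$ equidistributes in $\T^d\times\T^d$ for $\mu\times\Leb^d$.
\end{theorem}

The matrices need not commute, and each of them may be an automorphism or a non-invertible endomorphism. Their eigenvalues may even have equal moduli, as for multiplication by $2+i$ and by $2-i$ on $\C/\Z[i]$. For $d=1$, the theorem removes the condition $b>a$ from Algom's result.

For commuting matrices only corresponding eigenvalues need to be compared, and the resulting condition is sharp.

\begin{theorem}\label{thm:commuting}
Let $A$ be a totally irreducible hyperbolic integer matrix, and let $B$ be a non-singular integer matrix commuting with $A$. Let $\mu\neq\Leb^d$ be an ergodic $A$-invariant measure of positive entropy. The following are equivalent.
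\begin{enumerate}
\item $A^p\neq B^q$ for all $(p,q)\in\Z^2\setminus\{(0,0)\}$.
\item For $\mu$-almost every $x$, the sequence $(A^kx,B^kx)$ equidistributes for $\mu\times\Leb^d$.
\item For $\mu$-almost every $x$, the sequence $(B^kx)$ equidistributes for $\Leb^d$.
\end{enumerate}
\end{theorem}

This is a pointwise counterpart, for hyperbolic $A$, of the measure rigidity theorems of Katok and Spatzier~\cite{KS96} and of Einsiedler and Lindenstrauss~\cite{EL03}. Those theorems are not used in the proof.

Both results follow from a statement about affine images. For a diagonalizable matrix $A$, let $P^A_\lambda$ denote the spectral projection onto its $\lambda$-eigenspace.

\begin{theorem}\label{thm:affine}
Let $A$ and $\mu$ be as in Theorem~\ref{thm:host}. Let $B$ be a non-singular diagonalizable integer $d'\times d'$ matrix, and let $g(x)=Lx+b$ be an affine map from $\R^d$ to $\R^{d'}$. Assume that
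\begin{enumerate}[\rm(a)]
\item $|\xi B^kL|\to\infty$ as $k\to\infty$, for every non-zero row vector $\xi\in\Z^{d'}$;
\item $\lambda$ and $\rho$ are multiplicatively independent whenever $|\rho|>1$ and $P^B_\rho LP^A_\lambda\neq0$;
\item either $L$ has algebraic entries or $A$ has no repeated eigenvalue.
\end{enumerate}
Then, for $\mu$-almost every $x\in[0,1)^d$, the sequence $(A^kx,B^kg(x))$ equidistributes in $\T^d\times\T^{d'}$ for $\mu\times\Leb^{d'}$.
\end{theorem}

For example, take $A=a\geq2$, $L=(1,\ldots,1)^{\mathsf T}$ and $B=\diag(b_1,\ldots,b_r)$, where the $b_i\geq2$ are distinct integers, each independent of $a$. Then $(a^kx,b_1^kx,\ldots,b_r^kx)$ equidistributes for $\mu\times\Leb^r$.

Our last result concerns carpets. For integers $n>m\geq2$ and a non-empty set $\Gamma\subset\{0,\ldots,n-1\}\times\{0,\ldots,m-1\}$, the Bedford--McMullen carpet $K(n,m,\Gamma)$ is the set of points $\sum_{t\geq1}(i_tn^{-t},j_tm^{-t})$ with all $(i_t,j_t)\in\Gamma$. Choosing the pairs $(i_t,j_t)$ independently, with fixed positive probabilities, gives a \emph{self-affine measure} on it. Two carpets are \emph{incommensurable} if each base of one is multiplicatively independent of each base of the other.

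Following work of Algom and Hochman~\cite{AH19} on self-embeddings, Algom~\cite[Section 1.1.2]{Alg20a} proved that a carpet $K$ has no affine embedding into an incommensurable carpet $K'$, provided every row of $K$ has at least two digits and $K'$ has Assouad dimension less than two. He asked whether these assumptions are genuine obstructions. He also proved mutual singularity of self-affine measures, for diagonal or anti-diagonal maps and under a dimension inequality. None of these restrictions is needed.

\begin{theorem}\label{thm:carpets}
Let $K=K(n,m,\Gamma)$ and $K'=K(n',m',\Gamma')$ be incommensurable. Suppose that $K$ lies in no horizontal or vertical line and that $K'\neq[0,1]^2$. Then
\[
\mu\bigl(g^{-1}(K')\bigr)=0
\]
for every self-affine measure $\mu$ on $K$ and every invertible affine map $g$ of $\R^2$. In particular, $g(K)\not\subset K'$, and $g\mu$ is singular to every measure on $K'$.
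\end{theorem}

\begin{remark}
We do not treat matrices with non-trivial Jordan blocks, nor matrices $A$ with an eigenvalue of modulus one.
\end{remark}

\subsection{Proof strategy}

The product form of our limit measures is modelled on an observation of Hu, Ruan and Xiao~\cite[Proposition 4.9 and Lemma 5.5]{HRX26}. They compose a map between carpets with a high power of the toral endomorphism and reduce modulo $\Z^2$. When the two coordinates are magnified at different logarithmic rates, they depend on disjoint blocks of digits. For a Bernoulli measure these blocks are independent, and a product set appears in the limit.

A similar separation occurs in Weyl sums. Code $x$ by a two-sided sequence of digits for $A$. The phase $\xi B^kLx$ is a sum of \emph{modes}, indexed by pairs $(\lambda,\rho)$ of eigenvalues of $A$ and $B$. If $|\lambda|,|\rho|>1$, the mode reads the digits up to level $k\log|\rho|/\log|\lambda|$. A function of $A^kx$ reads the digits near level $k$. Hence terms of different speeds finish reading in widely separated blocks.

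For a general ergodic measure the blocks are not independent, so we process them one at a time, starting from the deepest. If the function of $A^kx$ is deepest, we replace it by its conditional expectation on the remote past, which is a constant for all later purposes. This use of the Pinsker algebra goes back to Derrien and Lesigne~\cite{DL96}. We then condition on the digits up to a level just before the block of the fastest modes. This freezes every slower mode and leaves a Fourier coefficient of a conditional measure. The martingale argument for this step, and the idea of averaging the squared coefficient over the rescaled frequencies, come from~\cite{HS15,Hoc22}.

Two difficulties arise that are absent on the circle. First, the fastest mode sees a single eigenfunctional of $A$, and the conditional measures could a priori lie on its level sets. Proposition~\ref{prop:nonatomic} excludes this by an entropy estimate based on the separation of algebraic numbers, in the spirit of Garsia~\cite{Gar62}. A related dimension formula on the line is due to Jordan and Rapaport~\cite{JR21}. Second, several modes may share the top speed, and their moduli may be dependent. Lemma~\ref{lem:oscillation} deals with both possibilities through an oscillatory integral on a torus.

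\subsection{Organization of the paper}

Section~\ref{sec:digits} introduces the coding, proves that the conditional laws have no atoms, and records two averaging lemmas. Theorem~\ref{thm:affine} is proved in Section~\ref{sec:weyl}. The other theorems are deduced in Section~\ref{sec:applications}.

\medskip
\paragraph{{\bf Notation}}
Points are column vectors and linear functionals are row vectors. We identify $\T^d$ with $[0,1)^d$ and denote its Haar probability measure by $\Leb^d$. We write $\e(t):=e^{2\pi it}$, and $\{t\}$ for the fractional part of $t$. The symbols $H(\cdot)$ and $H(\cdot\mid\cdot)$ denote Shannon entropy and conditional entropy. The pushforward of $\mu$ under $g$ is written $g\mu$.

\section{Digit systems and their conditional laws}\label{sec:digits}

In this section we describe an invariant measure by a finite-valued stationary process. We allow rational matrices, so that the description is symmetric under time reversal.

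\subsection{Coding}

\begin{definition}
Let $A\in\mathrm{GL}_d(\Q)$ be admissible. A \emph{digit system} for $A$ consists of an invertible ergodic measure-preserving map $\sigma$ of a standard probability space $(\Omega,\PP)$ and a bounded measurable map $y_0\colon\Omega\to\R^d$, with two properties. The maps $y_n:=y_0\circ\sigma^n$, $n\in\Z$, generate the $\sigma$-algebra, and the \emph{digits}
\[
a_n:=Ay_{n-1}-y_n
\]
take values in a finite subset of $\Q^d$.
\end{definition}

Let $\F_n$ be the $\sigma$-algebra generated by the digits $a_j$ with $j\leq n$. Then $\sigma^{-1}\F_n=\F_{n+1}$. For $n\geq0$, put
\[
D_n:=A^ny_0-y_n=\sum_{j=1}^nA^{n-j}a_j .
\]
An \emph{eigenfunctional} for $\lambda$ is a non-zero row vector $\zeta\in\C^d$ with $\zeta A=\lambda\zeta$. We call it \emph{algebraic} if it is a scalar multiple of a vector with algebraic entries. Every eigenfunctional satisfies
\begin{equation}\label{eq:split}
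\zeta y_0=\lambda^{-n}\zeta D_n+\lambda^{-n}\zeta y_n .
\end{equation}
Since the $y_n$ are uniformly bounded, iterating forwards or backwards gives
\begin{equation}\label{eq:series}
\zeta y_0=\sum_{j\geq1}\lambda^{-j}\zeta a_j\quad\text{if }|\lambda|>1,
\qquad
\zeta y_0=-\sum_{j\geq0}\lambda^{j}\zeta a_{-j}\quad\text{if }|\lambda|<1 .
\end{equation}
In particular, the digits determine all the $y_n$, and $\zeta y_0$ is $\F_0$-measurable when $|\lambda|<1$.

A digit system is \emph{non-degenerate} if the following holds. For every rational $r\times d$ matrix $Q$ of rank $r\geq1$ whose row space is $A$-invariant, there is $c>0$ such that
\begin{equation}\label{eq:nondeg}
H(QD_n)\geq cn\quad\text{for all }n\geq1 .
\end{equation}

\begin{lemma}\label{lem:coding}
\begin{enumerate}
\item Let $A$ and $\mu$ be as in Theorem~\ref{thm:host}. The natural extension of $(\T^d,\mu,A)$, with $y_0\in[0,1)^d$ the coordinate at time zero, is a non-degenerate digit system for $A$.
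\item If $(\sigma,y_0)$ is a non-degenerate digit system for $A$, then $(\sigma^{-1},y_0)$ is one for $A^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The digits are bounded integer vectors, so only~\eqref{eq:nondeg} requires proof. The entropy $H(QD_n)$ depends only on the row space of $Q$. We may thus assume that the rows of $Q$ are a basis of the lattice of integer vectors in that space. Then $QA=A'Q$ for an integer matrix $A'$, which is diagonalizable and has its eigenvalues among those of $A$.

Fix $n\geq 1$. The bounded sequence $Y_j:=Qy_{jn}$ satisfies
\[
(A')^nY_{j-1}-Y_j=QD_n\circ\sigma^{(j-1)n}.
\]
By the argument for~\eqref{eq:series}, applied to $(A')^n$, the process $(QD_n\circ\sigma^{jn})_{j\in\Z}$ determines $(Y_j)_{j\in\Z}$. Modulo $\Z^r$, the latter process is the natural extension of $(\T^r,Q\mu,(A')^n)$. Hence $H(QD_n)$ is at least $n$ times the entropy of $Q\mu$ under $A'$, which is positive.

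(2) The digits of the reversed system are $-A^{-1}a_{1-n}$, and $D_n$ is replaced by $-A^{-n}D_n\circ\sigma^{-n}$. The matrices $QA^{-n}$ and $Q$ have the same row space, so the entropies in~\eqref{eq:nondeg} do not change.
\end{proof}

\subsection{Absence of atoms}

Let $\PP_\omega$ denote the conditional measures of $\PP$ given $\F_0$. The next proposition is the only place where entropy is used.

\begin{proposition}\label{prop:nonatomic}
In a non-degenerate digit system, let $\zeta$ be an algebraic eigenfunctional for an eigenvalue $\lambda$ with $|\lambda|>1$. Then, for almost every $\omega$, the law of $Z:=\zeta y_0$ under $\PP_\omega$ has no atoms.
\end{proposition}
\begin{proof}
We may assume that the entries of $\zeta$ are algebraic integers. The space $\{v\in\Q^d:\zeta v=0\}$ is proper and $A$-invariant. Let $Q$ be a rational matrix of full row rank with this kernel. Its row space is $A$-invariant, and $\zeta D_n$ and $QD_n$ determine each other. Thus $H(\zeta D_n)\geq cn$ by~\eqref{eq:nondeg}.

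Choose an integer $q\geq1$ such that $qA$ and $q$ times each digit value have integer entries. Then $q^nD_n$ is an integer vector of length at most $C_0^n$, for some constant $C_0$. So the difference of two distinct values of $q^n\zeta D_n$ is a non-zero algebraic integer in a fixed number field, and all its conjugates have modulus at most $C_1^n$. Its norm has modulus at least one. Hence there is $C>0$ such that distinct values of $\zeta D_n$ are at distance at least $e^{-Cn}$.

For $z\in\C$, let $[z]_\varepsilon$ be the square of the $\varepsilon$-grid that contains $z$. Put $\varepsilon_n:=e^{-C'n}$, where $C'$ is so large that $2(|\lambda|^n+1)\varepsilon_n<e^{-Cn}$ for all $n\geq1$. By~\eqref{eq:split}, we have $\zeta D_n=\lambda^nZ-Z\circ\sigma^n$. Therefore $[Z]_{\varepsilon_n}$ and $[Z\circ\sigma^n]_{\varepsilon_n}$ together determine $\zeta D_n$, and stationarity gives
\begin{equation}\label{eq:unconditional}
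H([Z]_{\varepsilon_n})\geq cn/2 .
\end{equation}

We next show that conditioning on $\F_0$ costs only $o(n)$. By~\eqref{eq:series}, there is $M=M_n=O(n)$ such that $Z_M:=\sum_{j=1}^M\lambda^{-j}\zeta a_j$ is within $\varepsilon_n$ of $Z$. Each of $U:=[Z_M]_{\varepsilon_n}$ and $[Z]_{\varepsilon_n}$ determines the other up to nine possibilities. Let $h:=H(a_1\mid\F_0)$ be the entropy of the digit process. Since $U$ is a function of $a_1,\ldots,a_M$,
\begin{align*}
H(U)-H(U\mid\F_0)&\leq H(a_1,\ldots,a_M)-H(a_1,\ldots,a_M\mid\F_0)\\
&=H(a_1,\ldots,a_M)-Mh=o(n).
\end{align*}
Together with~\eqref{eq:unconditional}, this yields
\begin{equation}\label{eq:conditional}
H([Z]_{\varepsilon_n}\mid\F_0)\geq cn/2-o(n).
\end{equation}

Let $E$ be the set of $\omega$ with $\PP_\omega(Z=Z(\omega))>0$. We must show that $\PP(E)=0$. Under a given conditional measure, the pair $(Z,a_1)$ takes only countably many values on $E$, outside a null set. Hence, for almost every $\omega\in E$,
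\[
\PP_\omega\bigl(Z=Z(\omega),\ a_1=a_1(\omega)\bigr)>0 .
\]
For such $\omega$, the conditional law of $Z\circ\sigma=\lambda Z-\zeta a_1$ given $\F_1=\sigma^{-1}\F_0$ has an atom at $Z(\sigma\omega)$. Thus $E\subset\sigma^{-1}E$ up to a null set, and $\PP(E)\in\{0,1\}$ by ergodicity.

If $\PP(E)=1$, almost every conditional law of $Z$ is purely atomic. For a purely atomic law on a fixed disc, the entropy at scale $\varepsilon_n$, divided by $n$, is uniformly bounded and tends to zero. Bounded convergence then gives $H([Z]_{\varepsilon_n}\mid\F_0)=o(n)$, which contradicts~\eqref{eq:conditional}.
\end{proof}

\subsection{Two averaging lemmas}

Let $\kappa>0$. A uniformly bounded sequence of random variables $(X_k)$ has \emph{speed at most $\kappa$} if for every $\varepsilon>0$ there is $R\geq0$ such that, for all large $k$, the variable $X_k$ is within $\varepsilon$ in $L^\infty$ of an $\F_{\lfloor\kappa k\rfloor+R}$-measurable function. The two lemmas below are versions of arguments in~\cite{HS15,Hoc22}.

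\begin{lemma}\label{lem:martingale}
If $(X_k)$ has speed at most $\kappa$, then for every integer $\ell\geq0$,
\[
\frac1N\sum_{k<N}\bigl(X_k-\E[X_k\mid\F_{\lfloor\kappa k\rfloor-\ell}]\bigr)\to0\quad\text{almost surely}.
\]
\end{lemma}
\begin{proof}
By uniform approximation, we may assume that $X_k$ is $\F_{\lfloor\kappa k\rfloor+R}$-measurable. The summands with indices $j$ and $k$ are orthogonal once $\lfloor\kappa j\rfloor+R\leq\lfloor\kappa k\rfloor-\ell$. So the average has second moment $O(1/N)$. By the Borel--Cantelli lemma it tends to zero almost surely along the squares. Since the summands are bounded, it tends to zero along all $N$.
\end{proof}

\begin{lemma}\label{lem:expectation}
Let $\kappa>0$ and $t\in\T^r$. Let $G\colon\Omega\times[0,1]\times\T^r\to[0,1]$ be measurable, and suppose that the functions $G(\omega,\cdot,\cdot)$ are equicontinuous. Then
\[
\E\Big[\limsup_{N\to\infty}\frac1N\sum_{k<N}G(\sigma^{\lfloor\kappa k\rfloor}\omega,\{\kappa k\},kt)\Big]
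\leq\limsup_{N\to\infty}\frac1N\sum_{k<N}\E\bigl[G(\omega,\{\kappa k\},kt)\bigr].
\]
\end{lemma}
\begin{proof}
The map $S(\omega,s,\theta):=(\sigma^{\lfloor s+\kappa\rfloor}\omega,\{s+\kappa\},\theta+t)$ preserves the product measure on $\Omega\times[0,1)\times\T^r$. Put
\[
G_N(\omega,s,\theta):=\frac1N\sum_{k<N}G(\sigma^{\lfloor s+\kappa k\rfloor}\omega,\{s+\kappa k\},\theta+kt).
\]
These are Birkhoff averages for $S$. Hence, for almost every $(s,\theta)$, they converge for almost every $\omega$.

Fix $\varepsilon>0$ and choose such a pair $(s,\theta)$ close to $(0,0)$. We require that translation by $(s,\theta)$ changes $G$ by at most $\varepsilon$, and that the set of $k$ with $\{\kappa k\}\geq1-s$ has density at most $\varepsilon$. This density is $s$ if $\kappa$ is irrational, and it is zero for small $s$ if $\kappa$ is rational. For all other $k$ we have $\lfloor s+\kappa k\rfloor=\lfloor\kappa k\rfloor$. Consequently
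\[
|G_N(\omega,s,\theta)-G_N(\omega,0,0)|\leq2\varepsilon+o(1)
\]
uniformly in $\omega$. By bounded convergence,
\[
\E\limsup_NG_N(\omega,0,0)\leq\lim_N\E\,G_N(\omega,s,\theta)+2\varepsilon\leq\limsup_N\E\,G_N(\omega,0,0)+4\varepsilon .
\]
The lemma follows because $\sigma$ preserves $\PP$.
\end{proof}

\section{Proof of Theorem~\ref{thm:affine}}\label{sec:weyl}

\subsection{Modes of equal speed}

We first estimate the deterministic exponential sums produced by the fastest modes. Two elementary lemmas are needed.

\begin{lemma}\label{lem:integral}
Let $\Lambda_1,\ldots,\Lambda_r\colon\R^D\to\C$ be distinct non-zero $\R$-linear maps, and let $U\subset\R^D$ be non-empty, bounded and open. For $b\in\C^r$, put $F_b:=\sum_ib_i\exp\Lambda_i$. Then $\int_U\e(F_b(u))\rd u\to0$ as $|b|\to\infty$ through vectors for which $F_b$ is real-valued on $U$.
\end{lemma}
\begin{proof}
It suffices to consider a sequence along which $b/|b|$ converges to some $b_*$. The function $F_{b_*}$ is real-valued and analytic. It is not constant, because $1,\exp\Lambda_1,\ldots,\exp\Lambda_r$ are linearly independent. So its critical set is closed and null. We may therefore approximate the indicator of $U$ in $L^1$ by a smooth function $\psi$ whose support is compact and avoids the critical set. On this support, $F_{b/|b|}\to F_{b_*}$ in $C^2$. One integration by parts gives $\int\psi\,\e(F_b)=O(1/|b|)$.
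\end{proof}

\begin{lemma}\label{lem:growth}
Let $\lambda_1,\ldots,\lambda_r$ have moduli greater than one, and suppose that $\lambda_i/\lambda_j$ is not a root of unity for $i\neq j$. Let $z_1,\ldots,z_r\in\C\setminus\{0\}$. For every $R>0$, the set of $\ell\geq0$ with $|\sum_iz_i\lambda_i^\ell|\leq R$ has density zero.
\end{lemma}
\begin{proof}
Let $M$ be the largest modulus, and let $\lambda_i=M\e(\gamma_i)$, $i\leq r_0$, be the terms attaining it. Then
\[
M^{-\ell}\sum_iz_i\lambda_i^\ell=p(\ell\gamma)+o(1),\qquad\text{where }p(\theta):=\sum_{i\leq r_0}z_i\e(\theta_i).
\]
Let $V$ be the closure of $\Z\gamma$ in $\T^{r_0}$. Its identity component $V^\circ$ contains $q\gamma$ for some $q\geq1$, so the characters $\e(\theta_i)$ are distinct on $V^\circ$. Hence $p$ does not vanish identically on any component of $V$. By analyticity, its zero set is null in $V$. Since $(\ell\gamma)$ equidistributes in $V$, the upper density of $\{\ell:|p(\ell\gamma)|\leq\varepsilon\}$ tends to zero with $\varepsilon$. As $M>1$, this proves the lemma.
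\end{proof}

Let $A$ be admissible and let $\kappa>0$. Let $\M_*$ be a non-empty finite set of pairs $m=(\lambda_m,\rho_m)$, closed under complex conjugation. Assume that $\lambda_m$ is an eigenvalue of $A$, that $|\lambda_m|>1$ and $|\rho_m|=|\lambda_m|^\kappa$, and that $\lambda_m$ and $\rho_m$ are multiplicatively independent. Using principal logarithms, define
\[
t_m:=\frac{\Log\rho_m-\kappa\Log\lambda_m}{2\pi i}\in\R,\qquad
v_m(s,\theta):=\exp(s\Log\lambda_m)\,\e(\theta_m)
\]
for $s\in[0,1]$ and $\theta\in\T^{\M_*}$. With $t:=(t_m)_m$, we have
\begin{equation}\label{eq:rotation}
\rho_m^k\lambda_m^{-\lfloor\kappa k\rfloor}=v_m(\{\kappa k\},kt).
\end{equation}
Let $V$ be the closed subgroup of $\T\times\T^{\M_*}$ generated by $(\kappa,t)$.

\begin{lemma}\label{lem:oscillation}
Assume that $V$ is connected. Let $z=(z_m)_{m\in\M_*}$ satisfy $z_m\neq0$ and $z_{\bar m}=\overline{z_m}$. Then the limits
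\[
I_\ell(z):=\lim_{N\to\infty}\frac1N\sum_{k<N}\e\Big(\sum_{m\in\M_*}z_m\rho_m^k\lambda_m^{\ell-\lfloor\kappa k\rfloor}\Big),\qquad\ell\geq0,
\]
exist, and $\frac1R\sum_{\ell<R}|I_\ell(z)|\to0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Choose an isomorphism $\T^D\to V$ and lift its coordinates to integer linear forms $s(u)$ and $\theta_m(u)$ on $\R^D$. Put
\[
\Lambda_m(u):=s(u)\Log\lambda_m+2\pi i\,\theta_m(u).
\]
These forms have two properties.

First, $\Lambda_m\neq0$. Otherwise, taking real parts gives $s=0$, and then $\theta_m=0$. So $\kappa$ and $t_m$ are integers and $\rho_m=\lambda_m^\kappa$, contrary to independence.

Second, if $\Lambda_m=\Lambda_{m'}$ and $\lambda_m=\lambda_{m'}$, then $m=m'$. Indeed, in this case $\theta_m=\theta_{m'}$, so $t_m-t_{m'}\in\Z$ and $\rho_m=\rho_{m'}$.

Up to a null set, $(0,1)^D$ is a finite disjoint union of non-empty open sets $U_j$ on which $\lfloor s(u)\rfloor=j$. On $U_j$ we have
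\[
\sum_mz_m\lambda_m^\ell v_m(\{s(u)\},\theta(u))=\sum_mz_m\lambda_m^{\ell-j}\exp\Lambda_m(u)=:F_{\ell,j}(u).
\]
By~\eqref{eq:rotation} and the symmetry under conjugation, $F_{\ell,j}$ is real at those $u\in U_j$ that represent a point $k(\kappa,t)$. Such points are dense, so $F_{\ell,j}$ is real on $U_j$. The sequence $k(\kappa,t)$ equidistributes in $V$, and our integrand is continuous on $V$ outside a closed null set. Thus the limit exists and
\[
I_\ell(z)=\sum_j\int_{U_j}\e(F_{\ell,j}(u))\rd u .
\]

Now collect the terms of $F_{\ell,j}$ that have the same form $\Lambda$. The coefficient of $\exp\Lambda$ is
\[
\sum_{m:\,\Lambda_m=\Lambda}z_m\lambda_m^{\ell-j}.
\]
By the second property, the $\lambda_m$ in this sum are distinct eigenvalues of $A$. Since $A$ is admissible, Lemma~\ref{lem:growth} shows that, for each $R_0$, the coefficient has modulus greater than $R_0$ outside a set of $\ell$ of density zero. By the first property, Lemma~\ref{lem:integral} applies to each $U_j$. Hence $\{\ell:|I_\ell(z)|>\varepsilon\}$ has density zero for every $\varepsilon>0$.
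\end{proof}

\subsection{Separating the digit blocks}

Fix a non-degenerate digit system for an admissible matrix $A$. Let $\M$ be a finite set of \emph{modes} $m=(\lambda_m,\rho_m)$, closed under conjugation, where $\lambda_m$ is an eigenvalue of $A$ and $\rho_m\in\C\setminus\{0\}$. For each mode, let $\zeta_m$ be an algebraic eigenfunctional for $\lambda_m$, with $\zeta_{\bar m}=\overline{\zeta_m}$. These data define the real-valued phases
\[
\varphi_k:=\sum_{m\in\M}\rho_m^k\,\zeta_my_0,\qquad k\geq0 .
\]

\begin{proposition}\label{prop:weyl}
Assume the following.
\begin{enumerate}[\rm(i)]
\item If $m\neq m'$ and $\lambda_m=\lambda_{m'}$, then $\rho_m/\rho_{m'}$ is not a root of unity.
\item Some mode has $|\lambda_m|>1$ and $|\rho_m|>1$, and for every such mode $\lambda_m$ and $\rho_m$ are multiplicatively independent.
\end{enumerate}
Let $c\in\Z$ and $f\in L^\infty(\PP)$, and let $w_k$ be $\F_0$-measurable functions with $|w_k|\leq1$. Then
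\[
W:=\limsup_{N\to\infty}\Big|\frac1N\sum_{k<N}w_k\cdot(f\circ\sigma^{ck})\cdot\e(\varphi_k)\Big|=0\quad\text{almost surely}.
\]
\end{proposition}
\begin{proof}
We begin with three reductions.

By~\eqref{eq:series}, the modes with $|\lambda_m|<1$ contribute a real $\F_0$-measurable term to $\varphi_k$. We absorb it into $w_k$ and assume that $|\lambda_m|>1$ for all $m$. Put
\[
\kappa:=\max_{m\in\M}\frac{\log|\rho_m|}{\log|\lambda_m|}>0,
\]
and let $\M_*$ be the set of modes attaining the maximum. By (ii), the notation of Lemma~\ref{lem:oscillation} applies to $\M_*$.

Next, let $q$ be the number of components of $V$. It suffices to treat each residue class of $k$ modulo $q$ separately. On the class of $r$, the data $(\rho_m,\zeta_m,c,f)$ become $(\rho_m^q,\rho_m^r\zeta_m,cq,f\circ\sigma^{cr})$. The modes remain distinct by (i), and both hypotheses persist. The point $(\kappa,t)\in\T\times\T^{\M_*}$ is multiplied by $q$. We may therefore assume that $V$ is connected.

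Finally, by the ergodic theorem for $\sigma^c$,
\begin{equation}\label{eq:approx}
\text{replacing $f$ by $f'$ changes $W$ by at most $\|f-f'\|_1$ in $L^1(\PP)$.}
\end{equation}
So we may assume that $|f|\leq1$ and that $f$ depends on finitely many digits.

For $n\geq0$, formula~\eqref{eq:split} gives
\begin{equation}\label{eq:freeze}
\varphi_k=\varphi_{k,n}+\sum_{m\in\M}\rho_m^k\lambda_m^{-n}\,\zeta_my_n,
\qquad|\rho_m^k\lambda_m^{-n}|\leq|\lambda_m|^{\kappa k-n},
\end{equation}
where $\varphi_{k,n}$ is real and $\F_n$-measurable. Thus $X_k:=w_k\cdot(f\circ\sigma^{ck})\cdot\e(\varphi_k)$ has speed at most $\max\{c,\kappa\}$. We distinguish two cases, according to which block of digits lies deeper.

\medskip
\noindent\emph{Case 1: $c\leq\kappa$.}
Fix $\ell\geq0$ and write $n=n(k):=\lfloor\kappa k\rfloor-\ell$. By Lemma~\ref{lem:martingale} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
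W^2\leq\limsup_{N\to\infty}\frac1N\sum_{k<N}\bigl|\E[X_k\mid\F_{n(k)}]\bigr|^2\quad\text{almost surely}.
\end{equation}
For large $k$, the functions $w_k$ and $\varphi_{k,n}$ are $\F_n$-measurable. The terms in~\eqref{eq:freeze} with $m\notin\M_*$ tend to zero uniformly. If $c<\kappa$, then $f\circ\sigma^{ck}$ is also $\F_n$-measurable for large $k$, and we put $f_\ell:=1$. If $c=\kappa$, then $f\circ\sigma^{ck}=f_\ell\circ\sigma^n$ with $f_\ell:=f\circ\sigma^\ell$. In either case, define
\[
G_\ell(\omega,s,\theta):=\Big|\int f_\ell\cdot\e\Big(\re\sum_{m\in\M_*}\lambda_m^\ell v_m(s,\theta)\,\zeta_my_0\Big)\rd\PP_\omega\Big|^2 .
\]
By~\eqref{eq:rotation} and stationarity,
\[
\bigl|\E[X_k\mid\F_n](\omega)\bigr|^2\leq G_\ell(\sigma^{\lfloor\kappa k\rfloor-\ell}\omega,\{\kappa k\},kt)+o(1)
\]
almost surely, with a uniform error term. The functions $G_\ell(\omega,\cdot,\cdot)$ are equicontinuous because $y_0$ is bounded. Lemma~\ref{lem:expectation}, applied to $G_\ell(\sigma^{-\ell}\omega,s,\theta)$, and~\eqref{eq:CS} now give
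\begin{equation}\label{eq:mean}
\E W^2\leq\limsup_{N\to\infty}\frac1N\sum_{k<N}\E\bigl[G_\ell(\omega,\{\kappa k\},kt)\bigr].
\end{equation}

Let $\widetilde\PP:=\int\PP_\omega\times\PP_\omega\rd\PP(\omega)$, and put $z_m(\omega,\omega'):=\zeta_m(y_0(\omega)-y_0(\omega'))$. By Proposition~\ref{prop:nonatomic}, all the $z_m$ are non-zero $\widetilde\PP$-almost surely. Expanding the square, we obtain
\[
\E\bigl[G_\ell(\omega,\{\kappa k\},kt)\bigr]
=\int f_\ell(\omega)\overline{f_\ell(\omega')}\,\e\Big(\sum_{m\in\M_*}z_m\rho_m^k\lambda_m^{\ell-\lfloor\kappa k\rfloor}\Big)\rd\widetilde\PP(\omega,\omega').
\]
The factor $f_\ell(\omega)\overline{f_\ell(\omega')}$ does not depend on $k$. Hence~\eqref{eq:mean} and bounded convergence yield
\[
\E W^2\leq\int|I_\ell(z)|\rd\widetilde\PP\quad\text{for every }\ell\geq0 .
\]
Average over $\ell<R$ and let $R\to\infty$. By Lemma~\ref{lem:oscillation} and bounded convergence, the right-hand side tends to zero. Thus $W=0$ almost surely.

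\medskip
\noindent\emph{Case 2: $c>\kappa$.}
Fix $\ell\geq0$. Taking $n=ck-\ell$ in~\eqref{eq:freeze}, we see that $w_k\e(\varphi_k)$ is within $o(1)$ of an $\F_{ck-\ell}$-measurable function. Therefore
\[
\E[X_k\mid\F_{ck-\ell}]=w_k\cdot\bigl(\E[f\mid\F_{-\ell}]\circ\sigma^{ck}\bigr)\cdot\e(\varphi_k)+o(1).
\]
By Lemma~\ref{lem:martingale}, replacing $f$ by $\E[f\mid\F_{-\ell}]$ does not change $W$.

Let $\F_{-\infty}:=\bigcap_n\F_n$. As $\ell\to\infty$, the functions $\E[f\mid\F_{-\ell}]$ converge in $L^1$ to $f_*:=\E[f\mid\F_{-\infty}]$. By~\eqref{eq:approx}, we may replace $f$ by $f_*$. The $\sigma$-algebra $\F_{-\infty}$ is $\sigma$-invariant, so every $f_*\circ\sigma^{ck}$ is $\F_0$-measurable and can be absorbed into $w_k$. We are then in Case~1, with $f=1$ and $c=0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
The ergodic theorem handles test functions of the first coordinate alone. By separability and the Stone--Weierstrass theorem, it remains to fix $\psi\in C(\T^d)$ and $\xi\in\Z^{d'}\setminus\{0\}$ and to prove that
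\[
\frac1N\sum_{k<N}\psi(A^kx)\,\e\bigl(\xi B^kg(x)\bigr)\to0\quad\text{for $\mu$-almost every }x .
\]
We work in the digit system of Lemma~\ref{lem:coding}(1), with $x=y_0$.

Choose $q\geq1$ such that no quotient of two distinct eigenvalues of $B^q$ is a root of unity. It suffices to prove convergence along each progression $qk+r$, $0\leq r<q$. For an eigenvalue $\lambda$ of $A$ and an eigenvalue $\tau$ of $B^q$, put
\[
\zeta_{(\lambda,\tau)}:=\xi B^r\Big(\sum_{\rho:\,\rho^q=\tau}P^B_\rho\Big)LP^A_\lambda ,
\]
and let $\M$ be the set of pairs for which this vector is non-zero. Then
\[
\xi B^{qk+r}L=\sum_{(\lambda,\tau)\in\M}\tau^k\zeta_{(\lambda,\tau)} .
\]
Each $\zeta_{(\lambda,\tau)}$ is an eigenfunctional for $\lambda$, and it is algebraic by (c). The family is symmetric under conjugation, since $A$, $B$, $L$ and $\xi$ are real. Hypothesis (i) of Proposition~\ref{prop:weyl} holds by the choice of $q$. By (a), some mode has $|\tau|>1$. By (b), $\lambda$ and $\tau$ are multiplicatively independent for every such mode.

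Set $w_k:=\e(\xi B^{qk+r}b)$ and $f:=\psi(y_r)$, so that $\psi(A^{qk+r}y_0)=f\circ\sigma^{qk}$. If some mode has $|\tau|>1$ and $|\lambda|>1$, Proposition~\ref{prop:weyl} with $c=q$ gives the required convergence.

Otherwise, some mode has $|\tau|>1$ and $|\lambda|<1$. We then pass to the reversed digit system of Lemma~\ref{lem:coding}(2). The phases are unchanged and each $\lambda$ is replaced by $\lambda^{-1}$, so both hypotheses of the proposition hold. The weights $w_k$ are constants, and the proposition applies with $c=-q$.
\end{proof}

\section{Host's theorem and the question of Algom}\label{sec:applications}

\subsection{Pairs of endomorphisms}

We first check the hypotheses of Theorem~\ref{thm:affine} in the situations that we need.

\begin{lemma}\label{lem:examples}
\begin{enumerate}
\item A totally irreducible hyperbolic integer matrix is admissible, and each of its ergodic measures of positive entropy is non-degenerate.
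\item Let $A=\diag(n_1,\ldots,n_d)$ with distinct integers $n_i\geq2$. Then $A$ is admissible, and an ergodic measure is non-degenerate if all its coordinate marginals have positive entropy.
\item If no eigenvalue of the non-singular integer matrix $B$ is a root of unity and $L$ is surjective, then condition {\rm(a)} of Theorem~\ref{thm:affine} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) No power of $A$ has a repeated eigenvalue, so $A$ is admissible. If $Q$ is as in Definition~\ref{def:admissible}, its row space is a non-zero $A$-invariant rational subspace, and hence $r=d$. Thus $Q$ is finite-to-one on $\T^d$ and preserves entropy.

(2) Admissibility is clear. The row space of $Q$ is $A$-invariant, so it contains a coordinate functional. Hence some integer combination of the rows of $Q$ is the functional $x\mapsto cx_i$, with $c\geq1$ an integer. The image of $\mu$ under this map to $\T$ is a factor of $Q\mu$. It is also a finite-to-one factor of the $i$-th marginal, so it has positive entropy.

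(3) For $\xi\neq0$, the integer vectors $\xi B^k$ are pairwise distinct, so $|\xi B^k|\to\infty$. The map $\eta\mapsto\eta L$ is injective on row vectors, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:host}]
The independence hypothesis implies that no eigenvalue of $B$ is a root of unity. By Lemma~\ref{lem:examples}(3), Theorem~\ref{thm:affine} applies with $g$ equal to the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:commuting}]
Assume (1). Since the characteristic polynomial of $A$ is irreducible, $B=u(A)$ for some polynomial $u$ with rational coefficients. So $B$ is diagonalizable, and $P^B_\rho P^A_\lambda\neq0$ only when $\rho=u(\lambda)$. A relation $\lambda^p=u(\lambda)^q$ for one eigenvalue of $A$ passes to all its Galois conjugates and gives $A^p=B^q$. Thus $\lambda$ and $u(\lambda)$ are multiplicatively independent. In particular, no eigenvalue of $B$ is a root of unity. Lemma~\ref{lem:examples} and Theorem~\ref{thm:affine} now give (2), which clearly implies (3).

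Assume (3), and suppose that $A^p=B^q$ with $(p,q)\neq(0,0)$. Since $A$ has infinite order, $q\neq0$, and we may take $q>0$. If $p<0$, this relation shows that $A$ is an automorphism. In all cases, $B^q$ preserves $\mu$. Integrating the conclusion of (3) against $\mu$, we find
\[
\frac1q\sum_{r<q}B^r\mu=\Leb^d .
\]
So $\mu$ is absolutely continuous. As $\Leb^d$ is ergodic for $A$, it follows that $\mu=\Leb^d$, a contradiction.
\end{proof}

\subsection{Incommensurable carpets}

\begin{proof}[Proof of Theorem~\ref{thm:carpets}]
Put $A:=\diag(n,m)$ and $B:=\diag(n',m')$. The set $\Gamma$ meets at least two rows and at least two columns. So both marginals of $\mu$ are images of non-trivial Bernoulli measures under the coding by digits. They have no atoms and have positive entropy. Thus $\mu$ is carried by $[0,1)^2$, and by Lemma~\ref{lem:examples}(2) it is a non-degenerate ergodic $A$-invariant measure on $\T^2$.

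In Theorem~\ref{thm:affine}, condition (a) holds by Lemma~\ref{lem:examples}(3), condition (b) holds by incommensurability, and condition (c) holds because $n\neq m$. Hence, for $\mu$-almost every $x$, the $B$-orbit of $g(x)$ is dense in $\T^2$.

The image of $K'$ in $\T^2$ is mapped into itself by $B$. It misses the interior of every rectangle of the $n'\times m'$ grid that is not indexed by $\Gamma'$, and there is such a rectangle because $K'\neq[0,1]^2$. So no point of $K'$ has a dense $B$-orbit. Therefore $g(x)\notin K'$ for $\mu$-almost every $x$.
\end{proof}

\begin{remark}
The proof applies to every ergodic $A$-invariant measure whose two marginals have positive entropy. It also shows that, modulo $\Z^2$, the measure $g\mu$ is singular to every ergodic $B$-invariant measure other than $\Leb^2$. By condition (b), if the linear part of $g$ is diagonal, then only the pairs $(n,n')$ and $(m,m')$ need to be independent.
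\end{remark}

\end{document}
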